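\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\MA}{{\mathcal A}}
\newcommand{\MB}{{\mathcal B}}
\newcommand{\MF}{{\mathcal F}}
\newcommand{\MI}{{\mathcal I}}
\newcommand{\MJ}{{\mathcal J}}
\newcommand{\MT}{{\mathcal T}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\depth}{depth}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Polymatroidal ideals and monomial localizations]{Polymatroidal ideals and the resolutions of their monomial localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
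We prove the conjecture of Bandari and Herzog that a monomial ideal is polymatroidal if and only if all its monomial localizations have a linear resolution. More generally, if these resolutions are linear for $q$ steps and there are $n$ variables, then the $k$th power of the ideal is polymatroidal for all $k\geq (n-1)/q$, and this bound is sharp. We also prove the conjecture of Bandari and Rahmati-Asghar on reverse lexicographic linear quotients. Our tools are multichains of sets of variables, Edmonds' theory of polymatroids and a theorem of Dobbins on barycenters.
\end{abstract}

\maketitle

\section*{Introduction}

In 2002 Herzog and Hibi \cite{HH} introduced discrete polymatroids, a multiset version of matroids, and studied the algebraic objects attached to them. Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$ with graded maximal ideal $\mm$, and let $I\subseteq S$ be a monomial ideal with minimal monomial generating set $G(I)$. We write $\deg_iu$ for the exponent of $x_i$ in a monomial $u$. The ideal $I$ is called {\em polymatroidal} if it is generated in one degree and has the following exchange property: whenever $u,v\in G(I)$ and $\deg_iu<\deg_iv$, there is an index $j$ with
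\[
\deg_ju>\deg_jv\quad\text{and}\quad x_j(v/x_i)\in I.
\]
Polymatroidal ideals have linear quotients \cite{HT}, and therefore a linear resolution. Products of polymatroidal ideals are polymatroidal \cite{CH}.

For a monomial prime ideal $P$, the {\em monomial localization} $I(P)$ is obtained from $I$ by substituting $1$ for the variables outside $P$. Herzog, Rauf and Vl\u{a}doiu \cite{HRV} showed that monomial localizations of polymatroidal ideals are polymatroidal. Hence they all have a linear resolution. In 2013 Bandari and Herzog \cite{BH} conjectured that the converse is true: {\em a monomial ideal $I$ is polymatroidal if and only if $I(P)$ has a linear resolution for all monomial prime ideals $P$.}

For squarefree ideals this amounts to a classical characterization of matroids. Bandari and Herzog also verified the conjecture for $n\leq 3$, for ideals containing pure powers of $n-1$ variables, and for certain ideals without embedded primes. Moreover, they showed that $I$ is polymatroidal if the colon ideal $I:u$ is generated in one degree for every monomial $u$. Mafi and Naderi \cite{MN} proved the conjecture for $n\leq 4$, for ideals of height $n-1$, and for ideals containing pure powers of $n-3$ variables. By a result of Herzog and Vl\u{a}doiu \cite{HV}, an ideal whose monomial localizations have linear resolutions is an intersection of powers of monomial prime ideals. To our knowledge the general case has remained open. We prove it here, together with two stronger statements.

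Our method has a parallel in the work of Ene, Herzog and Mohammadi \cite{EHM} on generalized Hibi ideals. They attach a generator $u_\MI$ to each multichain $\MI\colon I_1\subseteq\cdots\subseteq I_r$ of poset ideals, with one factor for each difference $I_j\setminus I_{j-1}$. From the Hibi type relation $u_\MI u_\MJ=u_{\MI\cap\MJ}u_{\MI\cup\MJ}$ they derive an exchange property, and from the exchange property they obtain linear resolutions. Our argument runs in the opposite direction. Information on the resolutions allows us to construct generators of $I$ along any multichain of sets of variables, one factor at a time. A relation of the same form then becomes an inequality between the degrees of the localizations, and this inequality yields the exchange property. The basic construction is given in Section~1.

In Theorem~\ref{main} we prove the conjecture of Bandari and Herzog. It turns out that only a part of its hypothesis is needed. It is enough that $I(P)$ has a linear resolution for each associated prime $P$, and that $I(P+Q)$ is generated in one degree for any two associated primes $P$ and $Q$ with a variable in common. In particular, if the associated primes have height at most $h$, then the polymatroidal property can be tested in codimension $2h-1$, see Corollary~\ref{codim}.

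In Sections~3 and~4 we assume only that the resolutions of the ideals $I(P)$ are linear for $q$ steps. Already for $q=0$ the integral closure $\overline I$ is polymatroidal (Proposition~\ref{closure}). For $q\geq1$ we show in Theorem~\ref{powers} that
\[
I^k=(\overline I)^k\quad\text{for all}\quad k\geq (n-1)/q,
\]
so that all these powers are polymatroidal. One may replace $n$ by the analytic spread of $I$, and the bound is sharp for all $n$ and $q$. The case $q=n-1$ is the conjecture of Bandari and Herzog. The case of an $\mm$-primary ideal, where the only proper monomial localization is $I$ itself, is a theorem of Eisenbud, Huneke and Ulrich \cite[Section~8]{EHU}. For the proof we show that $I$ contains the monomials on the $q$-dimensional faces of the base polytope of $\overline I$, and then apply a theorem of Dobbins \cite{Do}.

The last section deals with a related conjecture. Bandari and Rahmati-Asghar \cite{BR} proved that an ideal generated in one degree is polymatroidal if and only if it has linear quotients in the lexicographic order for every ordering of the variables. They conjectured the same for the reverse lexicographic order. This is confirmed in Theorem~\ref{revlex}.

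All our arguments are confined to monomial ideals. They give no information on the conjecture in \cite{EHU} about powers of arbitrary $\mm$-primary graded ideals.

\section{Multichains and monomial localizations}

In this section we fix notation and construct generators of a monomial ideal along multichains. All monomial ideals are assumed to be nonzero. The unit ideal is regarded as a polymatroidal ideal which is generated in degree $0$ and has a linear resolution.

For $A\subseteq[n]=\{1,\ldots,n\}$ let $S_A=K[x_i\colon i\in A]$. We write $P_A$ for the ideal generated by the variables $x_i$ with $i\in A$, in any polynomial ring containing them. If $u$ is a monomial, we set
\[
u_A=\prod_{i\in A}x_i^{\deg_iu}\quad\text{and}\quad \deg_Au=\deg u_A.
\]
Then for all $A,B\subseteq[n]$ we have the Hibi type relation
\begin{equation}\label{hibi}
u_Au_B=u_{A\cap B}\,u_{A\cup B}.
\end{equation}

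Let $I\subseteq S$ be a monomial ideal. We abbreviate $I(P_A)$ by $I_A$. Thus $I_A$ is the ideal of $S_A$ generated by the monomials $u_A$ with $u\in G(I)$, and $I_\emptyset=K$. A monomial $w\in S_A$ belongs to $I_A$ if and only if $wz\in I$ for some monomial $z$ in the remaining variables. Monomial localization commutes with products and finite intersections. Moreover, $(I_B)_A=I_A$ for $A\subseteq B$, and $(I:w)_A=I_A:w_A$ for every monomial $w$.

We define
\[
d(A)=\min\{\deg_Au\colon\ u\in I\text{ a monomial}\},
\]
which is the least degree of a generator of $I_A$. A set $A$ is called {\em tight} for a monomial $v\in I$ if $\deg_Av=d(A)$.

\begin{Lemma}\label{lift}
Let $A_1\subseteq A_2\subseteq\cdots\subseteq A_r=[n]$ be a multichain, and let $w\in G(I_{A_1})$. Then there exists $u\in G(I)$ such that $u_{A_1}=w$ and $u_{A_j}\in G(I_{A_j})$ for $j=1,\ldots,r$.
\end{Lemma}

\begin{proof}
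For $j<r$ the monomials $z_{A_j}$ with $z\in G(I_{A_{j+1}})$ generate $I_{A_j}$. Hence each element of $G(I_{A_j})$ is one of them. Starting with $w_1=w$, we may therefore choose successively $w_{j+1}\in G(I_{A_{j+1}})$ with $(w_{j+1})_{A_j}=w_j$. The monomial $u=w_r$ has the required properties.
\end{proof}

\begin{Lemma}\label{super}
Let $A,B\subseteq[n]$.
\begin{enumerate}
\item[(a)] If $I_{A\cup B}$ is generated in one degree, then
\begin{equation}\label{ineq}
d(A)+d(B)\leq d(A\cap B)+d(A\cup B).
\end{equation}
\item[(b)] If {\rm(\ref{ineq})} holds and $A$ and $B$ are tight for a monomial $v\in I$, then $A\cap B$ and $A\cup B$ are tight for $v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We apply Lemma~\ref{lift} to the multichain $A\cap B\subseteq A\cup B\subseteq[n]$ and to a generator of $I_{A\cap B}$ of degree $d(A\cap B)$. For the resulting monomial $u$ the set $A\cap B$ is tight. So is $A\cup B$, because all elements of $G(I_{A\cup B})$ have degree $d(A\cup B)$. Now (\ref{hibi}) gives
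\[
d(A)+d(B)\leq\deg_Au+\deg_Bu=d(A\cap B)+d(A\cup B).
\]

(b) By (\ref{hibi}) and (\ref{ineq}) we have
\[
\deg_{A\cap B}v+\deg_{A\cup B}v=d(A)+d(B)\leq d(A\cap B)+d(A\cup B).
\]
Since $\deg_Cv\geq d(C)$ for all $C$, both sets are tight.
\end{proof}

We denote by $\MA(I)$ the family of all $A\subseteq[n]$ with $P_A\in\Ass(S/I)$. The next lemma is due to Herzog and Vl\u{a}doiu \cite{HV}. We include its short proof.

\begin{Lemma}\label{intersection}
Suppose that $I_A$ has a linear resolution for all $A\in\MA(I)$. Then
\[
I=\bigcap_{A\in\MA(I)}P_A^{d(A)}.
\]
In particular, a monomial $v$ with $\deg_Av\geq d(A)$ for all $A\subseteq[n]$ belongs to $I$.
\end{Lemma}

\begin{proof}
The ideal $I$ is contained in the intersection by the definition of $d$. Let $v\notin I$ be a monomial. Among the monomials $w\notin I$ which are divisible by $v$, we choose one for which $I:w$ is maximal. Then $I:w$ is a prime ideal, say $I:w=P_A$, and $A\in\MA(I)$. It follows that $I_A:w_A=P_A$. Hence $w_A$ represents a nonzero element of the socle of $S_A/I_A$. We have
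\[
\Soc(S_A/I_A)(-|A|)\cong\Tor^{S_A}_{|A|}(S_A/I_A,K)\cong\Tor^{S_A}_{|A|-1}(I_A,K),
\]
and the last module is concentrated in degree $d(A)+|A|-1$. Therefore $\deg_Av\leq\deg w_A=d(A)-1$, and so $v\notin P_A^{d(A)}$.
\end{proof}

\section{The conjecture of Bandari and Herzog}

The conjecture is the equivalence of (a) and (b) in the following theorem. In the proof we exchange variables inside a smallest tight set. This device is familiar from the theory of submodular functions \cite{Ed}, \cite{Fu}, where it takes the place of the fundamental circuits of a matroid.

\begin{Theorem}\label{main}
For a monomial ideal $I\subseteq S$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $I$ is polymatroidal;
\item[(b)] $I(P)$ has a linear resolution for all monomial prime ideals $P$;
\item[(c)] $I(P)$ has a linear resolution for all $P\in\Ass(S/I)$, and $I(P+Q)$ is generated in one degree for all $P,Q\in\Ass(S/I)$ which have a variable in common;
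\item[(d)] $I=\bigcap_{A\in\MA(I)}P_A^{d(A)}$, and {\rm(\ref{ineq})} holds for all $A,B\in\MA(I)$ with $A\cap B\neq\emptyset$.
\end{enumerate}
\end{Theorem}

\begin{proof}
As recalled in the introduction, (a)$\Rightarrow$(b) follows from \cite{HRV} and \cite{HT}. The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(d) follows from Lemma~\ref{intersection} and Lemma~\ref{super}(a).

(d)$\Rightarrow$(a): Let $v\in G(I)$, let $u\in I$ be a monomial, and suppose that $\deg_iu<\deg_iv$. We claim that
\begin{equation}\label{exchange}
x_j(v/x_i)\in I\quad\text{for some $j$ with $\deg_ju>\deg_jv$.}
\end{equation}
Let $\MT$ be the family of those $A\in\MA(I)$ which contain $i$ and are tight for $v$. Equivalently,
\[
\MT=\{A\in\MA(I)\colon\ \deg_A(v/x_i)<d(A)\}.
\]
Since $v/x_i\notin I$, the family $\MT$ is not empty.

We first show that every set $C\subseteq[n]$ which contains $i$ and is tight for $v$ contains a member of $\MT$. Localizing the decomposition in (d), we get
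\[
I_C=\bigcap_{A\in\MA(I),\ A\subseteq C}P_A^{d(A)}.
\]
The monomial $(v/x_i)_C$ has degree $d(C)-1$, and so it does not belong to $I_C$. Hence $\deg_A(v/x_i)<d(A)$ for some $A\in\MA(I)$ with $A\subseteq C$, as asserted.

Now let $A$ be a minimal member of $\MT$, and let $B\in\MT$ be arbitrary. Then $i\in A\cap B$, and $A\cap B$ is tight for $v$ by Lemma~\ref{super}(b). Thus $A\cap B$ contains a member of $\MT$. By minimality this member is $A$. It follows that $A\subseteq B$ for all $B\in\MT$.

We have $\deg_Au\geq d(A)=\deg_Av$, while $i\in A$ and $\deg_iu<\deg_iv$. Hence there exists $j\in A$ with $\deg_ju>\deg_jv$. Let $w=x_j(v/x_i)$ and $B\in\MA(I)$. If $B\in\MT$, then $B$ contains both $i$ and $j$, so that $\deg_Bw=\deg_Bv=d(B)$. If $B\notin\MT$, then $\deg_Bw\geq\deg_B(v/x_i)\geq d(B)$. Therefore $w\in I$, and (\ref{exchange}) is proved.

It remains to see that $I$ is generated in one degree. Let $u\in G(I)$. Among the generators $v\in G(I)$ of the least degree $d([n])$, we choose one for which $\gcd(u,v)$ has maximal degree. Suppose that $v$ does not divide $u$. Then $\deg_iu<\deg_iv$ for some $i$. The monomial $w=x_j(v/x_i)$ given by (\ref{exchange}) is again a generator of degree $d([n])$, and $\gcd(u,w)=x_j\gcd(u,v)$, a contradiction. Thus $v$ divides $u$, and so $u=v$.
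\end{proof}

The sums $P+Q$ cannot be omitted in (c). For example, the Hibi ideal of a chain with two elements,
\[
(x_1x_2,x_1y_2,y_1y_2)=(x_1,y_1)\cap(x_1,y_2)\cap(x_2,y_2),
\]
has a linear resolution, and so do its localizations at the three associated primes. However, its localization at the sum of the first two primes is $(x_1,y_1y_2)$.

\begin{Corollary}\label{codim}
Suppose that all associated primes of $S/I$ have height at most $h$. Then $I$ is polymatroidal if and only if $I(P)$ has a linear resolution for all monomial prime ideals $P$ of height at most $2h-1$.
\end{Corollary}

\begin{proof}
All prime ideals occurring in Theorem~\ref{main}(c) have height at most $2h-1$.
\end{proof}

For $h\geq2$ the number $2h-1$ is best possible. Indeed, the ideal $(x_1,\ldots,x_h)\cap(x_h,\ldots,x_{2h-1})$ is not generated in one degree, while each of its localizations at a monomial prime of height less than $2h-1$ is a prime ideal or the unit ideal.

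\begin{Corollary}
Let $I$ be a monomial ideal with a linear resolution. If $IL$ is polymatroidal for some $\mm$-primary monomial ideal $L$, then $I$ is polymatroidal.
\end{Corollary}

\begin{proof}
For $A\neq[n]$ we have $L_A=S_A$, and hence $I_A=(IL)_A$ has a linear resolution. Thus $I$ satisfies condition (b) of Theorem~\ref{main}.
\end{proof}

\section{The integral closure and its base polytope}

In this section we weaken the hypothesis on the resolutions. Following \cite{EHU}, we say that a graded ideal $L$ is {\em linear for $q$ steps} if it is generated in one degree $e$ and $\Tor_i(L,K)$ is concentrated in degree $e+i$ for all $i\leq q$. For $q=1$ this means that $L$ is linearly presented. In a polynomial ring with at most $q+1$ variables it means that $L$ has a linear resolution. We call a monomial ideal $I$ {\em locally linear for $q$ steps} if $I_A$ is linear for $q$ steps for all $A\subseteq[n]$.

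For $a\in\RR^n$ we write $a(A)=\sum_{i\in A}a_i$. Let $f$ be an integer valued, nondecreasing function on the subsets of $[n]$ with $f(\emptyset)=0$. Assume that $f$ is {\em supermodular}, that is, $f(A)+f(B)\leq f(A\cap B)+f(A\cup B)$ for all $A$ and $B$. Then
\[
\MB(f)=\{a\in\RR^n\colon\ a([n])=f([n])\text{ and }a(A)\geq f(A)\text{ for all }A\subseteq[n]\}
\]
is the set of bases of the integral polymatroid with rank function $A\mapsto f([n])-f([n]\setminus A)$. We refer to these polytopes as {\em integral base polytopes}. The following facts go back to Edmonds \cite{Ed}, see also \cite{Fu} and \cite[Chapter~12]{book}.

\begin{Theorem}[Edmonds]\label{edmonds}
With the notation introduced above one has:
\begin{enumerate}
\item[(a)] The vertices of $\MB(f)$ are the vectors $a$ for which there is a maximal chain $\emptyset=A_0\subset A_1\subset\cdots\subset A_n=[n]$ with $a(A_j)=f(A_j)$ for all $j$.
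\item[(b)] The monomials $x^a$ with $a\in\MB(f)\cap\ZZ^n$ generate a polymatroidal ideal.
\item[(c)] Every nonempty face of $\MB(f)$ is an integral base polytope.
\item[(d)] If $\MB_1,\ldots,\MB_k\subset\RR^n$ are integral base polytopes, then every lattice point of $\MB_1+\cdots+\MB_k$ is of the form $b_1+\cdots+b_k$ with $b_i\in\MB_i\cap\ZZ^n$.
\end{enumerate}
\end{Theorem}

Suppose now that all monomial localizations of $I$ are generated in one degree. The function $d$ is nondecreasing with $d(\emptyset)=0$, and it is supermodular by Lemma~\ref{super}(a). We set $\MB_I=\MB(d)$.

\begin{Proposition}\label{closure}
Suppose that all monomial localizations of $I$ are generated in one degree. Then $\MB_I$ is the convex hull of the exponent vectors of the elements of $G(I)$, and
\[
\overline I=(x^a\colon\ a\in\MB_I\cap\ZZ^n).
\]
In particular, $\overline I$ is polymatroidal.
\end{Proposition}

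\begin{proof}
The exponent vectors of the elements of $G(I)$ belong to $\MB_I$. Given a maximal chain of subsets of $[n]$, Lemma~\ref{lift} provides a generator for which all members of the chain are tight. By Theorem~\ref{edmonds}(a), every vertex of $\MB_I$ is therefore the exponent vector of a generator. This proves the first assertion.

It follows that $\overline I$ is spanned by the monomials $x^c$ with $c\in\MB_I+\RR^n_{\geq0}$. For such a lattice point $c$, the number $s=c([n])-d([n])$ is a nonnegative integer, and $c\in\MB_I+\Delta$ with $\Delta=\{b\in\RR^n_{\geq0}\colon b([n])=s\}$. Since $\Delta$ is an integral base polytope, Theorem~\ref{edmonds}(d) shows that $x^c$ is divisible by some $x^a$ with $a\in\MB_I\cap\ZZ^n$. This gives the formula for $\overline I$, and Theorem~\ref{edmonds}(b) gives the last assertion.
\end{proof}

\begin{Corollary}\label{closed}
A monomial ideal is polymatroidal if and only if it is integrally closed and all its monomial localizations are generated in one degree.
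\end{Corollary}

\begin{proof}
The conditions are sufficient by Proposition~\ref{closure}. They are necessary by Theorem~\ref{main}, because an intersection of powers of monomial prime ideals is integrally closed.
\end{proof}

Our next aim is to find generators of $\overline I$ which lie in $I$. We use the restriction lemma \cite{GHP}, \cite[Lemma~4.4]{HHZ}, which says the following. Let $L$ be a monomial ideal, let $z$ be a monomial, and let $L'$ be generated by the elements of $G(L)$ which divide $z$. Then the multigraded Betti number $\beta_{i,b}(L')$ equals $\beta_{i,b}(L)$ if $x^b$ divides $z$, and is zero otherwise. In particular, if $L$ is linear for $q$ steps and $L'\neq0$, then $L'$ is linear for $q$ steps.

\begin{Lemma}\label{fibre}
Let $I$ be locally linear for $q$ steps, let $A$ and $C$ be disjoint subsets of $[n]$, and let $w\in G(I_A)$. Let $L\subseteq S_C$ be the ideal spanned by the monomials $v\in S_C$ with $wv\in I_{A\cup C}$. Then for each $D\subseteq C$ the ideal $L_D$ is generated in degree $d(A\cup D)-d(A)$ and is linear for $q$ steps.
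\end{Lemma}

\begin{proof}
A monomial $v\in S_D$ belongs to $L_D$ if and only if $wvz\in I_{A\cup C}$ for some monomial $z\in S_{C\setminus D}$, that is, if and only if $wv\in I_{A\cup D}$. Thus $L_D$ is obtained from $D$ in the same way as $L$ is obtained from $C$, and we may assume that $D=C$.

Let $U$ be the set of all $u\in G(I_{A\cup C})$ such that $u_A$ divides $w$. It is not empty, by Lemma~\ref{lift}. For $u\in U$ we have $u_A=w$, since $u_A\in I_A$ and $w$ is a minimal generator. Furthermore, any element of $G(I_{A\cup C})$ which divides a monomial $wv$ with $v\in S_C$ lies in $U$. Hence $U$ generates the ideal $wLS_{A\cup C}$.

On the other hand, $U$ consists of the elements of $G(I_{A\cup C})$ which divide $w\prod_{i\in C}x_i^N$, where $N$ is large. By the restriction lemma, $wLS_{A\cup C}$ is linear for $q$ steps, and it is generated in degree $d(A\cup C)$. Since $\deg w=d(A)$, the assertion follows.
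\end{proof}

We can now construct generators along multichains whose steps are small. If $I$ is $\mm$-primary, part (b) of the next result says that $I$ contains all monomials of degree $d([n])$ which involve at most $q+1$ variables. This case was observed in \cite[Section~8]{EHU}.

\begin{Proposition}\label{faces}
Let $I$ be locally linear for $q$ steps, and let $a\in\MB_I\cap\ZZ^n$. Then $x^a\in I$ in each of the following cases:
\begin{enumerate}
\item[(a)] there is a multichain $\emptyset=A_0\subseteq A_1\subseteq\cdots\subseteq A_r=[n]$ with $a(A_j)=d(A_j)$ and $|A_j\setminus A_{j-1}|\leq q+1$ for $j=1,\ldots,r$;
\item[(b)] $a$ lies on a face of $\MB_I$ of dimension at most $q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let $u=x^a$. We show by induction on $j$ that $u_{A_j}\in I_{A_j}$. This is clear for $j=0$. Let $j\geq1$, and set $A=A_{j-1}$ and $C=A_j\setminus A$. By the induction hypothesis $w=u_A$ belongs to $I_A$. Its degree is $d(A)$, so that $w\in G(I_A)$.

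Let $L\subseteq S_C$ be the ideal of Lemma~\ref{fibre}. Since $|C|\leq q+1$, each $L_D$ with $D\subseteq C$ has a linear resolution. It is generated in degree $d(A\cup D)-d(A)$, and
\[
\deg_Du=a(A\cup D)-a(A)\geq d(A\cup D)-d(A).
\]
Lemma~\ref{intersection}, applied to $L$, yields $u_C\in L$. This means that $u_{A_j}=wu_C\in I_{A_j}$.

(b) Consider the family $\MT$ of all $T\subseteq[n]$ with $a(T)=d(T)$. It contains $\emptyset$ and $[n]$. Since $d$ is supermodular, the computation in Lemma~\ref{super}(b) shows that $\MT$ is closed under unions and intersections. Let $\emptyset=A_0\subset A_1\subset\cdots\subset A_r=[n]$ be a maximal chain in this distributive lattice, and set $C_j=A_j\setminus A_{j-1}$.

For $T\in\MT$ the set $(T\cap A_j)\cup A_{j-1}$ belongs to $\MT$, and hence is equal to $A_{j-1}$ or to $A_j$. Therefore each $T\in\MT$ is a union of some of the sets $C_j$. Now let $z\in\RR^n$ with $z(C_j)=0$ for all $j$. Then $z(T)=0$ for all $T\in\MT$, and so $a\pm\varepsilon z\in\MB_I$ for small $\varepsilon>0$. Both points lie on every face which contains $a$. The vectors $z$ form a space of dimension $n-r$, and we conclude that
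\[
\sum_{j=1}^r(|C_j|-1)=n-r\leq q.
\]
Thus $|C_j|\leq q+1$ for all $j$, and (a) applies.
\end{proof}

\section{Locally linear ideals and their powers}

Throughout this section $I$ is a proper monomial ideal. We begin with examples which show that in Theorem~\ref{main}(b) even the last step of the resolution is needed.

Let $n\geq3$, and let $J$ be a polymatroidal ideal with a generator $v$ such that $v$ is divisible by all variables and $x_j(v/x_i)\in J$ for all $i$ and $j$. For instance, one may take $J=L\mm^n$ and $v=ux_1\cdots x_n$, where $L$ is any polymatroidal ideal and $u\in G(L)$. Let $I$ be generated by $G(J)\setminus\{v\}$. Then $\mm v\subseteq I$. Hence $J/I$ is spanned by the class of $v$, and $I_A=J_A$ for $A\neq[n]$. Let $e_F$ denote the standard basis elements of the Koszul complex on $x_1,\ldots,x_n$. If $F\subset[n]$ and $l\notin F$, then $(v/x_l)\partial(e_l\wedge e_F)$ is a cycle with coefficients in $J$ which is congruent to $ve_F$ modulo $I$. Thus $\Tor_i(J,K)\to\Tor_i(J/I,K)$ is surjective for $i\leq n-1$, and $\Tor_i(I,K)\to\Tor_i(J,K)$ is injective for $i\leq n-2$. It follows that $I$ is locally linear for $n-2$ steps. But $v^2\in I^2$, so $I$ is not integrally closed and therefore not polymatroidal.

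We are going to show that such defects disappear when one passes to powers. For this we need the main result of \cite{Do}.

\begin{Theorem}[Dobbins]\label{dobbins}
Let $k$ and $q$ be positive integers, and let $\MB$ be a convex polytope of dimension at most $kq$. Then every point of $\MB$ is of the form $(b_1+\cdots+b_k)/k$, where each $b_i$ lies on a face of $\MB$ of dimension at most $q$.
\end{Theorem}

In \cite{Do} the dimension is equal to $kq$. The above form follows by taking the product of $\MB$ with a cube and projecting back to $\MB$.

We denote by $\ell(I)$ the analytic spread of $I$, so that $\ell(I)\leq n$. If $I$ is generated in one degree, then $\ell(I)$ is the Krull dimension of the toric ring $K[G(I)]$. In the situation of Proposition~\ref{closure} we therefore have $\ell(I)=\dim\MB_I+1$.

\begin{Theorem}\label{powers}
Let $I$ be locally linear for $q\geq1$ steps, and let $k$ be a positive integer with $k\geq(\ell(I)-1)/q$. Then $I^k=(\overline I)^k$, and this ideal is polymatroidal. In particular, this holds for all positive integers $k\geq(n-1)/q$.
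\end{Theorem}

\begin{proof}
By Proposition~\ref{closure} the ideal $\overline I$ is polymatroidal, and hence so is $(\overline I)^k$. Let $x^c\in G((\overline I)^k)$. We have to show that $x^c\in I^k$.

The point $c/k$ belongs to $\MB_I$, and $\dim\MB_I=\ell(I)-1\leq kq$. By Theorem~\ref{dobbins} there are faces $\MF_1,\ldots,\MF_k$ of $\MB_I$ of dimension at most $q$ with
\[
c\in\MF_1+\cdots+\MF_k.
\]
By Theorem~\ref{edmonds}(c) these faces are integral base polytopes. Since $c$ is a lattice point, Theorem~\ref{edmonds}(d) allows us to write $c=b_1+\cdots+b_k$ with $b_i\in\MF_i\cap\ZZ^n$. Proposition~\ref{faces}(b) shows that $x^{b_i}\in I$ for all $i$. Thus $x^c=x^{b_1}\cdots x^{b_k}\in I^k$.
\end{proof}

The bound is attained by truncations of complete intersections. Truncations are a standard source of partially linear resolutions, compare \cite{EHU} and \cite{DE}.

\begin{Proposition}\label{sharp}
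Let $q\geq1$ and $e\geq n$. The ideal $I=(x_1^e,\ldots,x_n^e)\mm^{qe}$ is locally linear for $q$ steps, and $I^k$ does not have a linear resolution for $1\leq k<(n-1)/q$.
\end{Proposition}

\begin{proof}
Set $L=(x_1^e,\ldots,x_n^e)$ and $s=(q+1)e$, so that $I=L_{\geq s}$. For $A\neq[n]$ the ideal $I_A$ is the unit ideal. Let $i\leq q$, and consider the exact sequence
\[
\Tor_{i+1}(L/I,K)\longrightarrow\Tor_i(I,K)\longrightarrow\Tor_i(L,K).
\]
The module $L/I$ vanishes in degrees $\geq s$, and so the left term vanishes in degrees $>s+i$. The right term is concentrated in degree $(i+1)e\leq s$. Since $I$ is generated in degree $s$, it follows that $I$ is linear for $q$ steps.

Now let $kq\leq n-2$. The monomial $x_1^{(k-1)e}(x_1\cdots x_n)^{e-1}$ does not belong to $L^k$, and hence not to $I^k$. Its degree is $(k+n-2)e+(e-n)\geq ks$. Thus $I^k\neq\mm^{ks}$. As $I^k$ is $\mm$-primary and generated in degree $ks$, Lemma~\ref{intersection} shows that its resolution is not linear.
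\end{proof}

Theorem~\ref{powers} transfers the known stability properties of polymatroidal ideals to a larger class.

\begin{Corollary}\label{stability}
Suppose that all monomial localizations of $I$ are generated in one degree and linearly presented. Then for all positive integers $k\geq\ell(I)-1$ the ideal $I^k$ is integrally closed and has linear quotients, the set $\Ass(S/I^k)$ does not depend on $k$, and
\[
\depth S/I^k=n-\ell(I).
\]
\end{Corollary}

\begin{proof}
Let $J=\overline I$. Then $J$ is polymatroidal, $\ell(J)=\ell(I)$, and $I^k=J^k$ in the given range. This ideal is integrally closed by Corollary~\ref{closed}, and it has linear quotients by \cite{HT}. Herzog and Qureshi \cite{HQ} proved that for a polymatroidal ideal $J$ both $\Ass(S/J^k)$ and $\depth S/J^k$ are constant for $k\geq\max\{1,\ell(J)-1\}$. The limit of the depth is $n-\ell(J)$ by \cite{HRV}.
\end{proof}

\section{The reverse lexicographic order}

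In this section we prove the conjecture of Bandari and Rahmati-Asghar \cite{BR}. Fix an ordering of the variables. For distinct monomials $u$ and $v$ of the same degree one has $u>v$ in the induced {\em reverse lexicographic order} if $\deg_lu<\deg_lv$, where $x_l$ is the smallest variable whose exponents in $u$ and $v$ differ. In particular, $x_j(v/x_l)>v$ if and only if $x_j>x_l$.

Let $I$ be generated in one degree. It has {\em linear quotients} with respect to this order if for each $v\in G(I)$ the ideal $(u\in G(I)\colon u>v):v$ is generated by variables. Equivalently, for any two generators $u>v$ there exist $j$ and $l$ such that
\begin{equation}\label{quotients}
\deg_ju>\deg_jv,\qquad x_j>x_l\qquad\text{and}\qquad x_j(v/x_l)\in G(I).
\end{equation}

\begin{Theorem}\label{revlex}
Let $I$ be a monomial ideal generated in one degree. The following conditions are equivalent:
\begin{enumerate}
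\item[(a)] $I$ is polymatroidal;
\item[(b)] for every ordering of the variables, $I$ has linear quotients with respect to the induced reverse lexicographic order.
\end{enumerate}
\end{Theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is \cite[Lemma~1.3]{HT}.

(b)$\Rightarrow$(a): Let $u,v\in G(I)$ with $\deg_iu<\deg_iv$. For $z\in G(I)$ we set $N(z)=\{j\colon\deg_jz>\deg_jv\}$. We have to find $j\in N(u)$ with $x_j(v/x_i)\in I$. For this purpose we may replace $u$ by any $z\in G(I)$ with $\deg_iz<\deg_iv$ and $N(z)\subseteq N(u)$. Hence we may assume that $C=N(u)$ is minimal among the sets $N(z)$ with $z\in G(I)$ and $\deg_iz<\deg_iv$. Let $A=[n]\setminus C$, and note that $i\in A$.

We order the variables along the multichain $\{i\}\subseteq\{i\}\cup C\subseteq[n]$. That is, $x_i$ is the smallest variable, the variables indexed by $C$ come next, and all other variables are larger. Let $v'$ be the largest element of $G(I)$ with $v'_A=v_A$. Since $\deg_iu<\deg_iv'$, we have $u>v'$. By (\ref{quotients}) there is a generator
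\[
w=x_j(v'/x_l)\quad\text{with}\quad\deg_ju>\deg_jv'\quad\text{and}\quad x_j>x_l.
\]
As $u_A$ divides $v_A=v'_A$, the index $j$ belongs to $C$. Consequently $l\in\{i\}\cup C$. If $l\in C$, then $w_A=v_A$ and $w>v'$, contrary to the choice of $v'$. Thus $l=i$, and we obtain
\[
w_A=v_A/x_i\quad\text{and}\quad\deg_Cw=\deg_Cv+1.
\]
The first equation shows that $\deg_iw<\deg_iv$ and $N(w)\subseteq C$. By the minimality of $C$ we have $N(w)=C$. The second equation now forces $|C|=1$. Hence $C=\{j\}$ and $w=x_j(v/x_i)$, as required.
\end{proof}

\end{document}
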